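\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathbf}
\newcommand{\ml}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Branch points and contact sets of $\ml H$-surfaces\\ with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the branch points that an energy minimizing surface of prescribed mean curvature in $\mb R^3$ can have on its free boundary. The support surface is of class $C^2$, it may have an edge, and the contact angle may vary. If there is no edge, every minimizer of the partially free problem is immersed along its free boundary. In general a minimizer can be cut open along the support, at no cost in energy, so that each branch point on the free boundary has order one and lies on the edge. Such branch points do occur, and the cut cannot be dispensed with. We also show that, for real analytic data, the contact set of any continuous stationary surface with the edge is a locally finite union of intervals and points. This fails for data of class $C^\infty$.

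\vspace{2ex}
\noindent Mathematics Subject Classification 2020: 53A10, 49Q05, 49N60, 35R35
\end{abstract}

\vspace{2ex}
Our parameter domain is the half-disc $B^+:=\{w=u+iv:\ |w|<1,\ v>0\}$. Its boundary consists of the segment $I:=(-1,1)$, the open semicircle $C$ and the corners $\pm1$. We write $B_r^+(w_0)$ for the upper half-disc of radius $r$ about $w_0\in I$. The \emph{support} $\ol S=S\cup\partial S$ is an embedded $C^2$-surface in $\mb R^3$ with interior $S$ and a possibly empty $C^2$-boundary $\partial S$, called the \emph{edge}. We fix a field $\mf Q\in C^2(\mb R^3,\mb R^3)$, put $\ml H:=\frac12\dv\mf Q$, and suppose throughout that
\begin{equation}\label{angle}
|\langle\mf Q,\mf n\rangle|<1\quad\text{on }\ol S,
\end{equation}
where $\mf n$ is a unit normal of $\ol S$. The product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\mb C^3$, and $\mf x_w:=\frac12(\mf x_u-i\mf x_v)$. The energy under consideration is
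$$E_{\mf Q}(\mf y):=\int_{B^+}\Big\{\frac12|\nabla\mf y|^2+\langle\mf Q(\mf y),\mf y_u\wedge\mf y_v\rangle\Big\}\,du\,dv.$$

\begin{definition}\label{d1}
A \emph{stationary $\ml H$-surface} is a non-constant mapping $\mf x\in C^2(B^+,\mb R^3)\cap C^0(B^+\cup I,\mb R^3)\cap H^1_2(B^+,\mb R^3)$ with
\begin{equation}\label{sys}
\Delta\mf x=2\ml H(\mf x)\,\mf x_u\wedge\mf x_v,\quad\langle\mf x_w,\mf x_w\rangle=0\quad\text{in }B^+,\qquad\mf x(I)\subset\ol S,
\end{equation}
at which the first variation of $E_{\mf Q}$ is non-negative for all outer variations that respect the boundary condition (see \cite{mu}, Definitions 1 and 2). The curve $\mf x|_I$ is its \emph{trace}, and $\Lambda:=\{u\in I:\ \mf x(u)\in\partial S\}$ is its \emph{contact set}.
\end{definition}

F.\,M\"uller \cite{mu} proved that a stationary $\ml H$-surface belongs to $C^{1,\alpha}(B^+\cup I,\mb R^3)$ for all $\alpha<\frac12$, and that at each $w_0\in I$
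$$\mf x_w(w)=\mf a\,(w-w_0)^m+o(|w-w_0|^m)\qquad\text{with }\mf a\in\mb C^3\setminus\{\bs0\},\ m\ge0.$$
If $m\ge1$, then $w_0$ is a \emph{branch point of order $m$}. These results concern the parametrization. They leave open which branch points can appear on a solution of the variational problem, and how often the trace can attach to the edge. We answer both questions.

\begin{definition}\label{d2}
Let $\ol S$ be compact and $\sup|\mf Q|<1$. Let $\Gamma$ be a Jordan arc which meets $\ol S$ exactly in its end points $\mf p_1,\mf p_2$. The class $\ml C(\Gamma,S)$ consists of all $\mf y\in H^1_2(B^+,\mb R^3)$ whose boundary values lie in $\ol S$ a.e.\ on $I$ and map $\ol C$ continuously and weakly monotonically onto $\Gamma$, with $\mf y(-1)=\mf p_1$, $\mf y(1)=\mf p_2$. By a \emph{minimizer} we mean a minimizer of $E_{\mf Q}$ in $\ml C(\Gamma,S)$. For a minimizer $\mf x$, let $K(\mf x)$ be the connected component containing $\ol I$ of the set
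\begin{equation}\label{Kset}
\ol I\cup\{w\in B^+:\ \mf x(w)\in\ol S\}.
\end{equation}
We call $\mf x$ \emph{reduced} if $K(\mf x)=\ol I$.
\end{definition}

We use the classical facts that a minimizer is a stationary $\ml H$-surface, is continuous on $\ol{B^+}\setminus\{\pm1\}$, and is one-to-one on $C$; for the continuity on $I$ see \cite{dht} Section 2.5 and \cite{mu} Remark 2. In particular $\mf x(C)\cap\ol S=\emptyset$, so the set (\ref{Kset}) is compact. The surface may pass through the support. Being reduced means that no part of this intersection is attached to the trace. Our main result is

\begin{theorem}\label{t1}
Let $\mf x$ be a minimizer.
\begin{itemize}
\item[(i)] The set $B^+\setminus K(\mf x)$ is a simply connected domain of full measure in $B^+$. There is a conformal mapping $\phi$ of $B^+$ onto it such that $\mf x\circ\phi$ is a reduced minimizer.
\item[(ii)] If $\mf x(B^+)\cap\partial S=\emptyset$, then $\mf x$ itself is reduced.
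\item[(iii)] If $\mf x$ is reduced, then every branch point $w_0\in I$ has order one and satisfies $\mf x(w_0)\in\partial S$.
\item[(iv)] Whether $\mf x$ is reduced or not, every branch point $w_0\in I$ of order $m\ge2$ is false: near $w_0$ the surface is a branched covering of an embedded graph.
\end{itemize}
In particular, if $\partial S=\emptyset$, then no minimizer has a branch point on $I$.
\end{theorem}

\begin{remark}\label{r1}
For Plateau's problem, interior branch points of minimizers were excluded by R.\,Osserman \cite{os}, R.\,Gulliver \cite{gu} and H.W.\,Alt \cite{alt}, and those on an analytic contour by Gulliver and F.D.\,Lesley \cite{gl}. The case of least area discs with a $C^{1,\alpha}$-contour was settled very recently by R.\,Gao \cite{gao}; see also Y.\,Guo \cite{guo}. For minimal discs whose whole boundary is free on a closed analytic surface, the absence of branch points is due to Alt and F.\,Tomi \cite{at}; see also R.\,Ye \cite{ye}. On supports with an edge we know only of results for special configurations, notably the study of half-planes and symmetric arcs by S.\,Hildebrandt and J.C.C.\,Nitsche \cite{hn}. To our knowledge, (iii) and (iv) are new even for $\mf Q\equiv\bs0$. We make no assertion about branch points in $B^+$ or on $\ol C$.
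\end{remark}

\begin{remark}\label{r2}
Theorem \ref{t1} is sharp. The least area surfaces of \cite{hn} include ones whose trace has a cusp at a branch point on the edge. An elementary example shows in addition that (iii) fails without the cut. Let $\mf Q\equiv\bs0$, and let $\ol S$ be the disc of radius $2$ about $(-2,0,0)$ in the plane $\{p^2=0\}$. In the plane $\{p^3=0\}\simeq\mb C$ let $\Gamma$ be a smooth arc which leaves $-2$ upwards, goes round $0$ and reaches $-1$ from below. Let $G$ be the domain bounded by $\Gamma\cup[-2,-1]$. Every $\mf y\in\ml C(\Gamma,S)$ has $y^2=0$ on $I$, so Stokes' formula gives $E_{\bs0}(\mf y)\ge|\int dy^1\wedge dy^2|=|G|$. Hence a conformal parametrization of $G\setminus[-1,s]$ is a minimizer for each $s\in(-1,0]$. It has a branch point of order one over $s$. Only for $s=0$ is it reduced, and only then does this point lie on the edge.
\end{remark}

\begin{remark}\label{r3}
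The exchange of two sheets along a slit, on which (iv) rests, is the construction of \cite{os} and \cite{gl}, and cutting along the support is in the spirit of \cite{at}. At the edge the sheets may touch to infinite order, so that there is no evident curve along which to exchange them. We find a slit by a Hopf lemma for the energy, regarded as a function of the tip of the slit. The same difficulty arises in Plateau's problem, but Gao's theorem does not apply here: the trace need not be one-to-one, it turns back if $m$ is odd, and $\ml H$ need not vanish. Our proof does not use \cite{gao}. For minimal surfaces with a fixed contour it gives nothing beyond that paper, and we claim no novelty for that case.
\end{remark}

The second theorem describes the contact set and needs no minimum property.

\begin{theorem}\label{t2}
Let $\ol S$, its edge and $\mf Q$ be real analytic, and let $\mf x$ be a stationary $\ml H$-surface. Then the boundary $\partial\Lambda$ of the contact set has no accumulation point in $I$. Thus $\Lambda$ is a locally finite union of intervals and points. For each $u_0\in\partial\Lambda\cap I$ there are an integer $k\ge1$ and a number $c>0$ with
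\begin{equation}\label{detach}
\operatorname{dist}(\mf x(u),\partial S)=(c+o(1))\,|u-u_0|^{1+\frac k2}\qquad\text{as }u\to u_0,\ u\notin\Lambda.
\end{equation}
\end{theorem}

\begin{remark}\label{r4}
The prototype is H.\,Lewy's theorem \cite{le} for harmonic functions above a thin obstacle. For non-linear scalar equations with a flat obstacle see G.\,De Philippis, L.\,Spolaor and B.\,Velichkov \cite{dsv}. From these works we take the idea of squaring a function which is real or imaginary at each boundary point. Analyticity is needed. If $\mf Q\equiv\bs0$, $\mf x(w)=(u,0,v)$ and $\ol S=\{p^3=0,\ p^2\ge-\gamma(p^1)\}$ with a smooth $\gamma\ge0$, then $\Lambda$ is the zero set of $\gamma$ in $I$, which is an arbitrary closed subset.
\end{remark}

We begin the proofs with a local study of a stationary $\ml H$-surface $\mf x$ near a point of $I$. After a change of parameter this point is $0$, and we work in small half-discs $B_r^+:=B_r^+(0)$. The letter $c$ stands for constants which may change from line to line. Near $\mf x(0)$ choose $C^2$-coordinates $(\rho^1,\rho^2,\rho^3)$ in which $\ol S=\{\rho^3=0,\ \rho^2\ge0\}$ if $\mf x(0)\in\partial S$, and $\ol S=\{\rho^3=0\}$ otherwise. Let $\mf t$ and $\mf n$ be the unit fields in the directions of $\partial/\partial\rho^1$ and $\nabla\rho^3$, and put $\mf s:=\mf n\wedge\mf t$ and $q:=\langle\mf Q,\mf n\rangle$. All these are of class $C^1$, and $|q|<1$ near $\mf x(0)$ by (\ref{angle}). Evaluating them at $\mf x$, we define
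$$z^1:=i\langle\mf x_w,\mf n\rangle,\qquad z^2:=\langle\mf x_w,\mf t+iq\mf s\rangle,\qquad z^3:=\langle\mf x_w,\mf s-iq\mf t\rangle.$$
These are the auxiliary functions of \cite{mu}, written in an orthonormal frame. The linear map $\mf x_w\mapsto(z^1,z^2,z^3)$ is invertible since $q^2\ne1$. The equations in (\ref{sys}) take the form
\begin{equation}\label{conf}
\mf x_{w\ol w}=i\ml H(\mf x)\,\mf x_{\ol w}\wedge\mf x_w,\qquad(z^3)^2=(1-q^2)(z^1)^2-(z^2)^2.
\end{equation}
We need the similarity principle of Carleman, Bers and Vekua in the following form.

\begin{lemma}\label{l1}
Let $Z\in C^0(\ol{B_r^+},\mb C^k)\cap C^1(B_r^+,\mb C^k)$ be real on $(-r,r)$ and satisfy $|Z_{\ol w}|\le c|Z|$. Then, near $0$, either $Z\equiv0$, or $Z=w^mY$ with an integer $m\ge0$, $Y\in C^{\frac12}$ and $Y(0)\ne0$.
\end{lemma}

\begin{proof}
Extend $Z$ continuously by $Z(\ol w)=\ol{Z(w)}$. Off the real axis we have $Z_{\ol w}=AZ$ with a bounded measurable matrix $A$. Let $T$ be the Cauchy transform on the disc of radius $\varrho$, so that $(Tf)_{\ol w}=f$. It maps $L_\infty$ to $L_\infty$ with norm at most $2\varrho$, and its values lie in $C^{\frac12}\cap H^1_2$. For small $\varrho$ the equation $G=\operatorname{Id}-T(GA)$ therefore has an invertible solution $G\in C^{\frac12}\cap H^1_2$. The function $GZ$ is continuous, and it is holomorphic off the real axis. So it is holomorphic, and the claim follows.
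\end{proof}

\begin{prop}\label{p1}
Near $0$ the following statements hold.
\begin{itemize}
\item[(a)] On $I$ we have $\im z^1=\im z^2=0$ and $2\re z^3=(1-q^2)\langle\mf x_u,\mf s\rangle$. Moreover, $\re z^3=0$ on $\Lambda$ and $\im z^3=0$ on $I\setminus\Lambda$.
\item[(b)] We have $\mf x_w=w^m\mf a(w)$, where $\mf a$ is continuous on $\ol{B_r^+}$, $\mf a(0)\ne\bs0$, and $\mf a(w)=\mf a(0)+O(|w|^{\frac14})$.
\item[(c)] The unit normal $\mf N$ of $\mf x$ extends continuously to $I$, and $\langle\mf N,\mf n\rangle^2=q^2$ on $I\setminus\Lambda$.
\item[(d)] If $\mf x(0)\in S$ and $m\ge1$, then some arc in $B^+$ ending at $0$ is mapped into $S$.
\end{itemize}
\end{prop}

\begin{proof}
Recall that $\mf x\in C^1(B^+\cup I,\mb R^3)$. On $I$ we have $2\im z^1=\langle\mf x_u,\mf n\rangle=0$, and hence
$$2\im z^2=-\langle\mf x_v+\mf Q\wedge\mf x_u,\mf t\rangle,\qquad2\im z^3=-\langle\mf x_v+\mf Q\wedge\mf x_u,\mf s\rangle.$$
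Variations of $\rho^1\circ\mf x$ of either sign are admissible everywhere, and variations of $\rho^2\circ\mf x$ of either sign are admissible off $\Lambda$. So the first expression vanishes on $I$, and the second on $I\setminus\Lambda$. The first relation reads $\langle\mf x_v,\mf t\rangle=q\langle\mf x_u,\mf s\rangle$, which gives the formula for $\re z^3$. At points of $\Lambda$ the function $\rho^2(\mf x(u))$ has a minimum, so $\mf x_u$ is parallel to $\mf t$ there. This proves (a).

Put $Z:=(z^1,z^2)$. By (\ref{conf}) we have $|\nabla\mf x|\le c|Z|$ and $|Z_{\ol w}|\le c|\nabla\mf x|^2\le c|Z|$. Since interior branch points are isolated, Lemma \ref{l1} gives $Z=w^m(Y^1,Y^2)$ with $(Y^1,Y^2)(0)\ne0$. The function $Y^3:=w^{-m}z^3$ is continuous on the connected set $\ol{B_r^+}\setminus\{0\}$, and its square is $c_0+O(|w|^{\frac12})$ with some $c_0\in\mb C$. Hence $Y^3=\sqrt{c_0}+O(|w|^{\frac14})$ for one fixed choice of the root, and (b) follows.

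The normal $\mf N=i|\mf a|^{-2}\,\ol{\mf a}\wedge\mf a$ is continuous. On $I\setminus\Lambda$ the part of $\mf x_v$ tangential to $S$ equals $-q\,\mf n\wedge\mf x_u$. So $\langle\mf x_v,\mf n\rangle^2=(1-q^2)|\mf x_u|^2$ by conformality, which yields (c).

In the situation of (d), the number $\langle\mf a(0),\mf n\rangle$ is non-zero by (c) and imaginary by (a). Thus $\rho^3\circ\mf x=c_1\im w^{m+1}+o(|w|^{m+1})$ with a real $c_1\ne0$, and this expansion may be differentiated once. By the implicit function theorem, $\rho^3\circ\mf x$ vanishes on an arc which leaves $0$ in the direction $e^{i\pi/(m+1)}$.
\end{proof}

We turn to the linear model for two overlapping sheets. A real function is called \emph{twisted} along a slit if it is continuous off the slit and its limits from the two banks exist and have sum zero. Put
$$\mb H:=\{\xi\in\mb C:\ \re\xi>0\},\qquad\sigma_b:=\{b+s:\ s\ge0\}\ \ (b\in\mb H),\qquad D(h):=\int_{\mb H}|\nabla h|^2.$$
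For given $b$ we fix a smooth function $\eta:\ol{\mb H}\to[0,1]$ which equals $1$ near $\sigma_b$, vanishes near $\partial\mb H$, and satisfies $|\nabla\eta|\le c|1+\xi|^{-1}$.

\begin{lemma}\label{l2}
Let $\mu\in(1,2)$, and let $h\not\equiv0$ be harmonic in a neighbourhood of $\ol{\mb H}$ with
\begin{equation}\label{decay}
|h|+|1+\xi|\,|\nabla h|\le c|1+\xi|^{-\mu}\quad\text{on }\ol{\mb H}.
\end{equation}
Then there are $b\in\mb H$ and a locally Lipschitz function $\psi$ on $\ol{\mb H}\setminus\sigma_b$ which is twisted along $\sigma_b$, vanishes near $b$, obeys an estimate (\ref{decay}), and satisfies
$$\psi=h\quad\text{on }\partial\mb H,\qquad D(\psi)<D(h).$$
\end{lemma}

\begin{proof}
\begin{enumerate}
\item
Write $b=t+ia$, $g(y):=h(iy)$ and $\theta(y):=\arctan\frac{y-a}t$. The function $\sqrt{(b-\xi)/(\ol b+\xi)}$ maps $\mb H\setminus\sigma_b$ conformally onto the right half of the unit disc. It sends $iy$ to $e^{-i\theta(y)}$, and the two banks of $\sigma_b$ to antipodal points of the vertical diameter. By (\ref{decay}), $\gamma(\theta):=g(a+t\tan\theta)$ is Lipschitz on $[-\frac\pi2,\frac\pi2]$ and vanishes at the end points.

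Extend $\gamma$ to the whole circle, once as an even and once as an odd function under the antipodal map. The Poisson integral of the even extension represents $h$. That of the odd extension defines a function $h_b$ on $\ol{\mb H}\setminus\sigma_b$. It is twisted along $\sigma_b$, equals $h$ on $\partial\mb H$, tends to $0$ at $b$ and at $\infty$, and is smooth up to $\partial\mb H$ and up to the banks away from these two points. With $c_k:=\int_{-\pi/2}^{\pi/2}\gamma(\theta)e^{-ik\theta}d\theta$, the Fourier coefficients of the two extensions are $c_k/\pi$ for even and for odd $k$, respectively. Therefore
$$J(b):=D(h_b)-D(h)=\frac2\pi\sum_{k=1}^\infty(-1)^{k+1}k|c_k|^2.$$
We use Abel summation. For $|\vartheta|<\pi$ and $0<r<1$, the sum $\sum(-1)^{k+1}kr^ke^{ik\vartheta}=re^{i\vartheta}(1+re^{i\vartheta})^{-2}$ is bounded in modulus by its limit $(2\cos\frac\vartheta2)^{-2}$ as $r\to1$. With $\vartheta:=\theta_1-\theta_2$ we also have $|\gamma(\theta_j)|\le c\cos\theta_j\le2c\cos\frac\vartheta2$. Dominated convergence and two integrations by parts thus give
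\begin{equation}\label{J}
J(b)=\frac1{2\pi}\iint\frac{\gamma(\theta_1)\gamma(\theta_2)}{\cos^2\frac\vartheta2}\,d\theta_1d\theta_2=\frac1\pi\iint_{\mb R^2}g'(y_1)g'(y_2)\,L\,dy_1dy_2,
\end{equation}
where $L:=2\log\cos\frac\vartheta2$ and, in the last integral, $\theta_j=\theta(y_j)$.
\item
For fixed $y$, the angle $\theta$ is a harmonic function of $b$ with $t(\partial_a+i\partial_t)\theta=-\frac12(1+e^{2i\theta})$. Hence $t(\partial_a+i\partial_t)\vartheta=-i\sin\vartheta\,e^{i(\theta_1+\theta_2)}$, and
$$t(\partial_a+i\partial_t)L=i\Big(e^{i\theta_1}e^{i\theta_2}-\frac12e^{2i\theta_1}-\frac12e^{2i\theta_2}\Big),\qquad t^2\Delta L=\cos\vartheta-1.$$
The first and second derivatives of $L$ are bounded, locally in $b$ and uniformly in $y_1,y_2$. So we may differentiate (\ref{J}) under the integral. Terms independent of $y_1$ or $y_2$ drop out because $\int g'\,dy=0$. We obtain
\begin{equation}\label{Jeq}
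t|\nabla J|=\frac{|\kappa|^2}\pi=t^2\Delta J\quad\text{in }\mb H,\qquad\text{where}\quad\kappa(b):=\int_{\mb R}g'(y)e^{i\theta(y)}dy.
\end{equation}
As $t\to0$ we have $\kappa(t+ia)\to-2ig(a)$. Since $g\not\equiv0$, it follows that $J\not\equiv0$.

Now let $a=0$ and $t\ge1$. Integration by parts and Poisson's formula give
$$i\kappa(t)=\pi h(t)+\int_{\mb R}g(y)\,(e^{i\theta}-1)\,\frac{t\,dy}{t^2+y^2}.$$
Using $|e^{i\theta}-1|\le\min\{2,|y|/t\}$ and $1<\mu<2$, we find $|\kappa(t)|\le ct^{-\mu}$. Further, $|L|\le\sum_j\log(1+y_j^2/t^2)$ shows that $J(t)\to0$ as $t\to\infty$. Integrating (\ref{Jeq}) from infinity, we arrive at
\begin{equation}\label{Jdecay}
|J(t)|\le ct^{-2\mu}\quad\text{for }t\ge1.
\end{equation}
\item
We claim that $J$ takes a negative value. Otherwise $J\ge0$, and $J(b_0)>0$ at some point $b_0$. Let $\ell$ be the distance from $b_0$ in the hyperbolic metric $|db|/t$, and put $V:=-\log(1-e^{-2\ell})$. Then
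$$t^2\Delta V=V''(\ell)+V'(\ell)\coth\ell=\coth\ell-1=t|\nabla V|.$$
Choose $\ell_0,\varepsilon>0$ so small that $U:=J-\varepsilon V$ is non-negative on $\{\ell=\ell_0\}$. By (\ref{Jeq}) we have $t\Delta U\le|\nabla U|$ for $\ell>0$. So $U$ satisfies the weak minimum principle on each annulus $\{\ell_0\le\ell\le\ell_1\}$. On the outer circle $U\ge-\varepsilon V(\ell_1)$, which tends to $0$ as $\ell_1\to\infty$. Hence $J\ge\varepsilon V\ge\varepsilon e^{-2\ell}$ for $\ell\ge\ell_0$. On the real axis $\ell\le\log t+c$ for large $t$, so $t^2J(t)$ stays above a positive constant. This contradicts (\ref{Jdecay}).
\item
Fix $b$ with $J(b)<0$. Take standard cut-off functions $\eta_1,\eta_2$, where $\eta_1$ passes from $0$ to $1$ in $\varepsilon\le|\xi-b|\le2\varepsilon$, and $\eta_2$ passes from $1$ to $0$ in $\varepsilon^{-1}\le|\xi|\le2\varepsilon^{-1}$. Set
$$\psi:=\eta_1\big[\eta_2h_b+(1-\eta_2)(1-\eta)h\big].$$
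Both $h_b$ and $(1-\eta)h$ are twisted, equal $h$ on $\partial\mb H$, have finite Dirichlet integral, and tend to $0$ at $b$ and at $\infty$. Hence $D(\psi)\to D(h_b)$ as $\varepsilon\to0$, and $\psi$ has all the required properties for small $\varepsilon$.\qedhere
\end{enumerate}
\end{proof}

The next lemma carries this over to graphs of prescribed mean curvature. We identify $\mb R^3$ with $\mb C\times\mb R$. For $\lambda\in(1,2)$ and $\beta\in(0,1)$ with $\lambda\beta^2>1$ we consider the sector
$$\Sigma:=\Big\{p\in\mb C:\ 0<|p|<r,\ \Big|\arg p-\frac\pi2\Big|<\frac{\beta\pi}2\Big\}$$
and solutions $\varphi_1,\varphi_2\in C^2(\Sigma)$ of
\begin{equation}\label{graph}
\dv\frac{\nabla\varphi_j}{\sqrt{1+|\nabla\varphi_j|^2}}=2\ml H(p,\varphi_j),\qquad|\varphi_j|+|p|\,|\nabla\varphi_j|\le c|p|^\lambda.
\end{equation}
Their difference $d:=\varphi_1-\varphi_2$ solves a linear elliptic equation
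\begin{equation}\label{lin}
\dv(A\nabla d)=k\,d,\qquad A\in C^1(\Sigma),\quad A(p)\to\operatorname{Id}\ \ (p\to0),\quad k\in L_\infty(\Sigma).
\end{equation}
We write $\varphi_0:=\frac12(\varphi_1+\varphi_2)$ and $F[\varphi]:=\sqrt{1+|\nabla\varphi|^2}+\langle\mf Q(p,\varphi),(-\nabla\varphi,1)\rangle$.

\begin{lemma}\label{l3}
Suppose that $d$ vanishes on no open set, and let $\varepsilon_0>0$. Then there are a compact set $M\subset(\Sigma\cup\{0\})\cap\{|p|<\varepsilon_0\}$, a segment $[0,p_0]\subset M$, and a locally Lipschitz function $\hat d$ on $\Sigma\setminus[0,p_0]$ with the following properties. It is twisted along the segment and tends to $0$ at both its ends. It equals $d$ outside $M$ and satisfies $|\hat d|+|\nabla\hat d|\le\varepsilon_0$ on $M$. Finally,
\begin{equation}\label{gain}
\int_\Sigma\big(F[\varphi_0+\tfrac12\hat d]+F[\varphi_0-\tfrac12\hat d]\big)<\int_\Sigma\big(F[\varphi_1]+F[\varphi_2]\big).
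\end{equation}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item
We rescale at a weighted maximum point. Choose $\nu\in(\beta^{-1},\lambda\beta)$ and put $\mu:=\beta\nu\in(1,2)$. For large $R$ the function $(\re\zeta-R)^\nu|d(i\zeta^{-\beta})|$ is defined on $\{\re\zeta\ge R\}$. It vanishes on the boundary and, by (\ref{graph}), at infinity. So it has a positive maximum at a point $\zeta_R=R+t_R+iy_R$ with $t_R>0$. On the sector $\mb H':=\{|\arg(1+\xi)|<\pi/(2\sqrt\beta)\}\supset\ol{\mb H}$ define
$$\zeta(\xi):=R+iy_R+t_R(1+\xi)^\beta,\qquad\chi_R:=i\zeta^{-\beta},\qquad h_R:=\frac{d\circ\chi_R}{\lambda_R},$$
where $\lambda_R:=|d(\chi_R(0))|>0$. The map $\chi_R$ is conformal into $\Sigma$, with $|\chi_R|\le R^{-\beta}$ and $\chi_R(\infty)=0$. On $\mb H'$ the real part of $(1+\xi)^\beta$ is comparable to its modulus. The choice of $\zeta_R$ and the formula $|\chi_R'|=\beta^2t_R|1+\xi|^{\beta-1}|\zeta|^{-\beta-1}$ therefore give
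\begin{equation}\label{hR}
|h_R(0)|=1,\qquad|h_R|\le c|1+\xi|^{-\mu},\qquad|\chi_R'|\le cR^{-\beta}|1+\xi|^{-1}\quad\text{on }\mb H',
\end{equation}
with $c$ independent of $R$. We also claim that
\begin{equation}\label{small}
\sup_{\ol{\mb H}}\ \frac{\lambda_R|1+\xi|^{-1-\mu}}{|\chi_R'(\xi)|}\to0\quad\text{as }R\to\infty.
\end{equation}
Indeed, fix $T>0$ such that $|h_R(T)|\le\frac12$ for all $R$. Since $|\chi_R'|\le|\chi_R'(0)|$ on $[0,T]$, we get
$$\lambda_R\le2T\,|\chi_R'(0)|\sup_{|p|\le R^{-\beta}}|\nabla d|=o(|\chi_R'(0)|).$$
On $\ol{\mb H}$ we have $|\zeta|\le3|\zeta_R|\,|1+\xi|^\beta$, and so $|\chi_R'(0)|\le c|1+\xi|^{1+\beta^2}|\chi_R'(\xi)|$. As $\mu>\beta^2$, this proves (\ref{small}).
\item
By (\ref{lin}), the functions $h_R$ solve $\dv(A_R\nabla h_R)=k_Rh_R$ in $\mb H'$, where $A_R\to\operatorname{Id}$ uniformly and $|k_R|\le cR^{-2\beta}|1+\xi|^{-2}$. Each $\xi\in\ol{\mb H}$ is the centre of a disc in $\mb H'$ whose radius is a fixed multiple of $|1+\xi|$. Caccioppoli's inequality on these discs and (\ref{hR}) show that $D(h_R)$ is bounded. By the interior H\"older estimate (\cite{gt} Theorem 8.24), a subsequence converges locally uniformly in $\mb H'$, and weakly in $H^1_{2,\rm loc}(\mb H')$, to a harmonic function $h$. It satisfies $|h(0)|=1$ and (\ref{decay}). For $e_R:=h_R-h$ we have
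$$\nabla e_R\rightharpoonup0\quad\text{in }L_2(\mb H),\qquad\int_{\mb H}|1+\xi|^{-2}e_R^2\to0.$$
Take $b$ and $\psi$ from Lemma \ref{l2} and put $\tilde h_R:=\psi+(1-\eta)e_R$. This function is twisted along $\sigma_b$ and equals $h_R$ on $\partial\mb H$. Moreover,
$$D(\tilde h_R)=D(\psi)+\int_{\mb H}(1-\eta)^2|\nabla e_R|^2+o(1),\qquad D(h_R)=D(h)+D(e_R)+o(1).$$
Consequently $D(\tilde h_R)$ is bounded, and
\begin{equation}\label{neg}
\limsup\big(D(\tilde h_R)-D(h_R)\big)\le D(\psi)-D(h)<0.
\end{equation}
\item
Let $\tilde d:=\lambda_R\tilde h_R\circ\chi_R^{-1}$ on $M_R:=\chi_R(\ol{\mb H})$ and $\tilde d:=d$ elsewhere. We have $|\tilde h_R|\le c|1+\xi|^{-\mu}$ and $|\nabla\tilde h_R|\le|\nabla h_R|+c|1+\xi|^{-1-\mu}$. So (\ref{small}) and (\ref{hR}) yield
$$\sup_{M_R}\big(|\tilde d|+|\nabla\tilde d|\big)\to0,\qquad\int_{M_R}(d^2+\tilde d^2)\le c\lambda_R^2R^{-2\beta}.$$
In the even expression $G[f]:=F[\varphi_0+\frac12f]+F[\varphi_0-\frac12f]-2F[\varphi_0]$ the terms linear in $f$ cancel. Since $\mf Q\in C^2$, Taylor's formula gives for each $\varepsilon>0$
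$$\big|4G[f]-|\nabla f|^2\big|\le\varepsilon|\nabla f|^2+c_\varepsilon f^2$$
wherever $|p|+|f|+|\nabla f|$ is small enough. For large $R$ it follows that
$$\frac4{\lambda_R^2}\int_{M_R}\big(G[\tilde d]-G[d]\big)\le D(\tilde h_R)-D(h_R)+c\varepsilon+c\,c_\varepsilon R^{-2\beta}.$$
By (\ref{neg}) this is negative if we choose first $\varepsilon$ small and then $R$ large. So (\ref{gain}) holds for $\tilde d$.
\item
The function $\tilde d$ is twisted along the arc $\sigma:=\chi_R(\sigma_b)\cup\{0\}$, which joins $p_0:=\chi_R(b)$ to $0$. To straighten the slit, let $s_1$ and $s_2$ be the branches of $\sqrt{1-p_0/p}$ on $\mb C\setminus\sigma$ and on $\mb C\setminus[0,p_0]$ which tend to $1$ at infinity. Then $\tilde ds_1$ is continuous across $\sigma$, so $\hat d:=\tilde ds_1/s_2$ is twisted along $[0,p_0]$. The factor $s_1/s_2$ takes the values $\pm1$, and it equals $1$ outside the convex hull $M$ of $M_R\cup\{0\}$. Since $G$ is even, $\hat d$ has all the asserted properties.\qedhere
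\end{enumerate}
\end{proof}

We can now treat branch points of higher order. This step is local, and it uses only comparison surfaces with the same trace as $\mf x$. Let
$$\ml F(\mf y):=\int_{B^+}\big\{|\mf y_u\wedge\mf y_v|+\langle\mf Q(\mf y),\mf y_u\wedge\mf y_v\rangle\big\}\,du\,dv.$$

\begin{prop}\label{p2}
Let $0$ be a branch point of order $m\ge2$ of a stationary $\ml H$-surface $\mf x$. Suppose there is $\varepsilon>0$ such that $\ml F(\mf y)\ge\ml F(\mf x)$ whenever $\mf y$ is Lipschitz on $\ol{B_\varepsilon^+}$, agrees with $\mf x$ on $I$ and outside $B_\varepsilon^+$, and satisfies $|\mf y-\mf x|<\varepsilon$. Then, after a rigid motion and in a suitable $C^1$-parameter $\omega$, we have
$$\mf x=\big(\omega^{m+1},\varphi(\omega^{m+1})\big)\quad\text{near }0$$
with a $C^1$-function $\varphi$ on a disc. Moreover, some arc in $B^+$ ending at $0$ is mapped into $\ol S$.
\end{prop}

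\begin{proof}
\begin{enumerate}
\item
Put $n:=m+1\ge3$. After a rigid motion, $\mf x(0)=\bs0$ and $\mf a(0)=\frac12na_0(1,-i,0)$ with $a_0>0$. By Proposition \ref{p1}\,(b), the projection $P:=x^1+ix^2$ satisfies $P=a_0w^n+O(|w|^{n+\frac14})$, and this expansion may be differentiated once. Hence $\omega:=w\,(P/w^n)^{1/n}$ is of class $C^1$ on $\ol{B_r^+}$, with differential $a_0^{1/n}\operatorname{Id}$ at $0$. For small $r$ it is a diffeomorphism. Near $0$ the image of $B_r^+$ has the form
$$W=\{\theta_-(|\omega|)<\arg\omega<\theta_+(|\omega|)\},\qquad\theta_-\to0,\quad\theta_+\to\pi\quad(\omega\to0).$$
In this parameter $\mf x=(\omega^n,f(\omega))$, where $|f|+|\omega|\,|\nabla f|\le c|\omega|^{n+\frac14}$.

Let $\lambda:=1+\frac1{4n}$, choose $\beta<1$ with $\lambda\beta^2>1$, and put $e:=e^{2\pi i/n}$. The branches $p^{1/n}$ and $e\,p^{1/n}$ map $\Sigma$ onto two disjoint sectors $\Sigma_1,\Sigma_2$. Their arguments lie between $\frac{(1-\beta)\pi}{2n}$ and $\frac{(5+\beta)\pi}{2n}<\pi$. So both sectors lie in $W$ if the radius of $\Sigma$ is small. The functions $\varphi_1(p):=f(p^{1/n})$ and $\varphi_2(p):=f(e\,p^{1/n})$ describe two equally oriented sheets of $\mf x$ and satisfy (\ref{graph}).
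\item
Assume that $d=\varphi_1-\varphi_2$ vanishes on no open set, and apply Lemma \ref{l3}. Define
$$\hat{\mf x}(\omega):=\big(\omega^n,(\varphi_0\pm\tfrac12\hat d)(\omega^n)\big),$$
with the upper sign on $\Sigma_1$ and the lower sign on $\Sigma_2$, and let $\hat{\mf x}:=\mf x$ elsewhere. This mapping has a bounded gradient and is continuous off two slits $\sigma_1=[0,\omega_1]$ and $\sigma_2=e\sigma_1$, where $\omega_1^n=p_0$. By (\ref{gain}) it has a smaller value of $\ml F$ than $\mf x$. It remains to glue the slits crosswise.

Choose triangles $T_1=(0,v_1,v_0)$ and $T_2=(0,v_0,v_2)$ in $W\cup\{0\}$ whose common side $[0,v_0]$ lies on the bisector of $\sigma_1$ and $\sigma_2$, such that $\sigma_j\setminus\{0\}$ is interior to $T_j$. Their size can be taken comparable to $|\omega_1|$. Call the bank of $\sigma_j$ facing $v_0$ the inner bank, and the other one the outer bank. The triangle $T_j$ cut along $\sigma_j$ is again a polygonal disc. So there is an orientation preserving, piecewise affine homeomorphism $\tau_j$ of $T_j$ onto the cut triangle with the following boundary values. It is the identity on the two sides through $v_j$. It maps the three consecutive thirds of $[0,v_0]$ affinely onto the outer bank of $\sigma_j$ (from $0$ to the tip), the inner bank (from the tip to $0$), and $[0,v_0]$.

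The outer banks of $\sigma_1$ and $\sigma_2$ lie over opposite banks of $[0,p_0]$, and so do the inner banks. Since $\hat d$ is twisted, $\hat{\mf x}\circ\tau_1=\hat{\mf x}\circ\tau_2$ on $[0,v_0]$. Hence $\mf y:=\hat{\mf x}\circ\tau_j$ on $T_j$ and $\mf y:=\hat{\mf x}$ elsewhere defines a mapping which is Lipschitz near $0$. In the parameter $w$ it is an admissible comparison surface once $\varepsilon_0$ is small. The integral $\ml F$ is invariant under the changes of parameter used, so $\ml F(\mf y)<\ml F(\mf x)$. This is a contradiction.
\item
Thus $f(\omega)=f(e\omega)$ on an open subset of $\Sigma_1$. Near $0$ both sides are defined on the connected set $\{\theta_-<\arg\omega<\theta_+-\frac{2\pi}n\}$. Locally in the variable $p=\omega^n$, their difference solves an equation of type (\ref{lin}). By unique continuation they agree on the whole set. Hence $f(\omega)=\varphi(\omega^n)$ with a single-valued function $\varphi$, which is of class $C^1$ with $\nabla\varphi(0)=0$. Finally, the points $e\,\omega(u)$ with small $u>0$ form an arc in $W$ ending at $0$. On it $\mf x$ takes the values $\mf x(u)\in\ol S$.\qedhere
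\end{enumerate}
\end{proof}

All the tools for the main result are now at hand.

\begin{proof}[Proof of Theorem \ref{t1}]
\begin{enumerate}
\item
We first check the hypothesis of Proposition \ref{p2} for a minimizer $\mf x$ at any $w_0\in I$. Let $\mf y$ be a comparison surface as described there, and let $\delta>0$. Consider the metric which equals $|d\mf y|^2+\delta|dw|^2$ on $B_\varepsilon^+(w_0)$ and $|dw|^2$ elsewhere. By the measurable Riemann mapping theorem there is an orientation preserving quasiconformal homeomorphism $\tau$ of $\ol{B^+}$ which fixes $\pm1$ and is conformal from the Euclidean metric to this one. Then $\mf y\circ\tau\in\ml C(\Gamma,S)$. Since $\mf y=\mf x$ is conformal outside $B_\varepsilon^+(w_0)$, we obtain
$$\ml F(\mf x)=E_{\mf Q}(\mf x)\le E_{\mf Q}(\mf y\circ\tau)\le\ml F(\mf y)+o(1)\quad\text{as }\delta\to0.$$
So Proposition \ref{p2} applies, and this proves (iv).

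If $\mf x$ is reduced, no arc in $B^+$ ending at $w_0$ is mapped into $\ol S$. Hence Proposition \ref{p2} excludes branch points of order $m\ge2$, and Proposition \ref{p1}\,(d) excludes branch points with $\mf x(w_0)\in S$. This proves (iii).
\item
For (i), write $K:=K(\mf x)$. As $K$ is compact and misses $C$, there is exactly one component $\Omega$ of $B^+\setminus K$ adjacent to $C$. It is a component of the complement of the continuum $K\cup\ol C$, so it is simply connected. We recall that under a Riemann map, arcs in $\Omega$ ending at boundary points correspond to arcs ending at boundary points, and that distinct end points in $\partial\Omega$ have distinct images (\cite{po} Proposition 2.14). Therefore we can choose a conformal map $\phi:B^+\to\Omega$ which extends to an increasing homeomorphism of $C$ onto itself. All limit values of $\phi$ at $I$ lie in $K$.

Put $\mf y:=\mf x\circ\phi$. For a.e.\ $u\in I$ the vertical limit of $\phi$ exists and, by the uniqueness theorem of F.\ and M.\,Riesz, differs from $\pm1$. For such $u$ the vertical limit of $\mf y$ lies in $\ol S$. Thus $\mf y\in\ml C(\Gamma,S)$. By conformal invariance, $E_{\mf Q}(\mf y)$ is the energy of $\mf x$ on $\Omega$. The energy density of $\mf x$ is positive a.e., because $\sup|\mf Q|<1$. So minimality forces $B^+\setminus\Omega$ to be a null set. Hence $\Omega=B^+\setminus K$, and $\mf y$ is a minimizer.

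Suppose that $\mf y$ is not reduced, and let $K'$ be a component of $K(\mf y)\cap B^+$. Since $K(\mf y)$ is a continuum, $K'$ has a limit point on $\partial B^+$. Then $\phi(K')\subset\Omega$ is connected, is mapped into $\ol S$ by $\mf x$, and has a limit point in $\partial\Omega$. This point is not on $C$, so it belongs to $K$. It follows that $\phi(K')\subset K$, which is impossible. This proves (i).
\item
For (ii), assume that $\mf x(B^+)\cap\partial S=\emptyset$ and $K\cap B^+\ne\emptyset$. By the Hartman--Wintner expansion at interior points (\cite{dht} Section 3.1), the normal $\mf N$ of $\mf x$ is continuous in $B^+$. We claim that
\begin{equation}\label{trans}
\langle\mf N,\mf n\rangle^2=q^2<1\quad\text{on }K\cap B^+.
\end{equation}
Since $\Omega$ is dense, the end points of segments lying otherwise in $\Omega$ are dense in $K\cap B^+$. Let $w_1\in K\cap B^+$ be such an end point. The preimage of the segment under $\phi$ ends at a point $u\in\ol I$. We have $u\ne\pm1$, because these two points correspond to the ends of $C$. The minimizer $\mf y$ and its normal $\mf N\circ\phi$ are continuous at $u$, and $\mf y(u)=\mf x(w_1)\in S$. So Proposition \ref{p1}\,(c), applied to $\mf y$, gives (\ref{trans}) at $w_1$. By continuity it holds on all of $K\cap B^+$.

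Now let $w_1\in K\cap B^+$ be arbitrary, and let $\rho^3$ be a defining function of $S$ near $\mf x(w_1)$. By (\ref{trans}) and the interior expansion,
$$(\rho^3\circ\mf x)_w=c_1(w-w_1)^l+o(|w-w_1|^l)\qquad\text{with }c_1\ne0,\ l\ge0.$$
Near $w_1$ the zero set of $\rho^3\circ\mf x$ therefore consists of $2l+2\ge2$ arcs issuing from $w_1$, and all of them belong to $K$. So $K\cap B^+$ is a locally finite graph without free ends, and it is closed in $B^+$. Such a graph contains a Jordan curve or a properly embedded line. Either one separates $B^+$. This is impossible, because $\Omega=B^+\setminus K$ is connected and dense. Hence $K=\ol I$, which proves (ii). The last assertion of the theorem follows from (ii) and (iii).\qedhere
\end{enumerate}
\end{proof}

It remains to describe the contact set for analytic data.

\begin{proof}[Proof of Theorem \ref{t2}]
\begin{enumerate}
\item
Let $0\in\partial\Lambda$, and choose the coordinates $\rho^j$ real analytic. By Proposition \ref{p1}\,(a), $(z^3)^2$ is real on $I$, and $z^3=0$ on $\partial\Lambda$. It suffices to show that
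\begin{equation}\label{z3}
z^3(u)^2=(c_0+o(1))\,u^k\quad\text{as }u\to0,\qquad\text{with }c_0\ne0\text{ and an integer }k\ge1.
\end{equation}
Then $0$ is isolated in $\partial\Lambda$. On an adjacent interval of $I\setminus\Lambda$ we have $2z^3=(1-q^2)\langle\mf x_u,\mf s\rangle$, and $\langle\mf x_u,\mf s\rangle$ is $\frac d{du}\rho^2(\mf x(u))$ times a continuous non-vanishing factor. So (\ref{detach}) follows by integration.

If $\langle\mf a(0),\mf s-iq\mf t\rangle\ne0$ at $\mf x(0)$, then (\ref{z3}) holds with $k=2m$, and $m\ge1$ because $z^3(0)=0$. In the remaining case the isotropic vector $\mf a(0)$ is a multiple of
$$\mf e:=\mf t+iq\mf s\pm i\sqrt{1-q^2}\,\mf n$$
at $\mf x(0)$, for one choice of the sign. We keep this sign.
\item
The oriented planes spanned by $\re\mf e$ and $-\im\mf e$ contain $\mf t$ and are transversal to $\{\rho^3=0\}$. For each small $s$ we seek a graph $\rho^2=f(\rho^1,\rho^3,s)$ of mean curvature $\ml H$ which passes through the curve $\{\rho^2=s,\ \rho^3=0\}$ and has these oriented tangent planes there. This is an analytic Cauchy problem for an elliptic equation. The Cauchy--Kovalevskaya theorem gives a solution which is analytic in all three variables. Since $f_s=1$ for $\rho^3=0$, the graphs foliate a neighbourhood of $\mf x(0)$.

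Extend $\mf e$ analytically from $\{\rho^3=0\}$ so that $\re\mf e,-\im\mf e$ is an oriented orthonormal basis of the leaves, and let $\bs\nu$ be their unit normal. Choose an analytic $\mb C^3$-valued field $\mf l$ with
$$\langle\mf l,\mf e\rangle=0\quad\text{everywhere},\qquad\mf l=\mf s-iq\mf t\quad\text{on }\{\rho^3=0\}.$$
For instance, subtract $\frac12\langle\mf s-iq\mf t,\mf e\rangle\ol{\mf e}$ from $\mf s-iq\mf t$. At $\mf x(0)$ we have $|\langle\mf l,\bs\nu\rangle|=\sqrt{1-q^2}>0$.
\item
The function $Z:=\langle\mf l(\mf x),\mf x_w\rangle$ agrees with $z^3$ on $I$. By (\ref{conf}),
$$Z_{\ol w}=\ml B(\mf x,\mf x_w),\qquad\ml B(\mf p,\bs\xi):=\big\langle D\mf l(\mf p)\,\ol{\bs\xi},\bs\xi\big\rangle+i\ml H(\mf p)\big\langle\mf l(\mf p),\ol{\bs\xi}\wedge\bs\xi\big\rangle.$$
The same identity holds for an oriented conformal parametrization of a leaf. There the $w$-derivative is a non-zero multiple of $\mf e$, and the corresponding function $Z$ vanishes identically. Hence $\ml B(\mf p,\mf e(\mf p))=0$ for all $\mf p$.

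By Proposition \ref{p1}\,(b), the direction of the isotropic vector $\mf x_w$ tends to that of $\mf e$ as $w\to0$. So we can write
$$\mf x_w=\alpha\Big(\mf e+\tau\bs\nu-\frac{\tau^2}4\,\ol{\mf e}\Big)\qquad\text{with }\alpha\text{ bounded and }\tau\to0.$$
Then $Z=\alpha\tau\big(\langle\mf l,\bs\nu\rangle+O(\tau)\big)$, and therefore
$$|Z_{\ol w}|\le c|\alpha|^2|\tau|\le c|Z|\quad\text{near }0.$$
Thus Lemma \ref{l1} applies to $Z^2$, which is real on $I$. If $Z$ vanished identically near $0$, then $\rho^2(\mf x(u))$ would be constant there, and $0$ would be an interior point of $\Lambda$. So $Z^2=w^kY$ with $Y(0)\ne0$, and $k\ge1$ since $Z(0)=0$. This is (\ref{z3}).\qedhere
\end{enumerate}
\end{proof}

\end{document}
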